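\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sech}{sech}
\def\Sp{\mathbb{S}^2}
\def\R{\mathbb{R}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\MM{\mathcal{M}}
\def\ga{\gamma}
\def\om{\omega}
\def\ep{\varepsilon}
\def\pr{\partial}
\def\nab{\nabla}
\def\gh{\widehat g}
\def\les{\lesssim}

\begin{document}
\title{Construction of quasi-spherical foliations\\ and the genericity of Bartnik's gauge}
\author{Claude}
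\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} \textit{Bartnik asked whether foliations by intrinsically round spheres exist in general metrics. We prove that such a foliation persists under all small perturbations of the metric if its leaves are strictly convex, and that it need not persist if they are only mean convex. In particular, the null quasi-spherical gauge is available on an open set of Lorentzian metrics, and every asymptotically flat end is quasi-spherical. We also prove a global result: an asymptotically flat null foliation carries null quasi-spherical coordinates everywhere if the ratio of shear to expansion is pointwise less than $1/10$. The foliations are built by concatenating spheres along an ODE for their $\ell=1$ modes, as in Shen's construction of GCM hypersurfaces.}

\medskip
{\bf Keywords.} \textit{Quasi-spherical metrics, null hypersurfaces, isometric embeddings, GCM hypersurfaces.}

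\tableofcontents

\section{Introduction}

\subsection{The genericity problem for the quasi-spherical gauge}

This paper concerns the existence of foliations by intrinsically round spheres. A Riemannian $3$--metric is \emph{quasi-spherical} (QS) if there are coordinates $(r,\theta)$, $\theta\in\Sp$, in which
\begin{equation}\label{QS}
g=W\,dr^2+|r\,d\theta+\beta\,dr|^2 .
\end{equation}
Here $W>0$, the shift $\beta$ is tangent to $\Sp$, and the norm is that of the unit round metric $\ga$. Bartnik \cite{B93} introduced this form to solve the scalar curvature constraint by a parabolic equation, a method later extended in \cite{ST,SW}. Its spacetime version \cite{B97} is the \emph{null quasi-spherical} (NQS) form
\begin{equation}\label{NQS}
{\bf g}=-2u\,dz\,(dr+v\,dz)+|r\,d\theta+\beta\,dr+\widetilde\beta\,dz|^2 ,
\end{equation}
on which the numerical evolution scheme of \cite{BN} is based. The level sets of $z$ are null and carry the tensor \eqref{QS} with $W=0$.

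In these works \eqref{QS} and \eqref{NQS} are assumed. To regard them as coordinate conditions, one has to find the foliation in a given metric.

\medskip\noindent{\bf Problem} (Bartnik). {\it
\begin{enumerate}
\item[(i)] Does a QS foliation persist under general small perturbations of the metric? See \cite{BI}.
\item[(ii)] Do NQS coordinates exist for all Lorentzian metrics in some open set? See \cite{B97}.
\item[(iii)] Does an expanding null hypersurface admit QS foliations whenever its shear is not too large? See \cite{B97b}.
\end{enumerate}}

On the basis of the linearized equations, a positive answer was expected in each case. We show that the answer to (ii) is yes, and so is the answer to (iii) for asymptotically flat hypersurfaces. The answer to (i) is yes for convex leaves and no in general.

\subsection{Previous results}

Bartnik discussed the linearized problem under a pointwise bound on the shear in \cite{B97}, and described the QS foliations of shear-free cones in \cite{B97b}. Axially symmetric Bondi metrics were treated in Spillane's thesis, as reported in \cite{B97}.

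Finding a single leaf is an isometric embedding problem. For convex spheres in Riemannian $3$--manifolds it was studied by Pogorelov \cite{Po}, Labourie \cite{La} and Li--Wang \cite{LW}. The work closest to ours is that of Roesch \cite{Ro}. He extended the perturbation theory of \cite{LW} to null cones, constructed paths of isometric embeddings over short parameter intervals, and obtained a foliation of a neighborhood of infinity in an asymptotically flat cone. Thus (iii) was known near infinity on a single cone. We treat the entire hypersurface, where the sections need not be close to round, and we do so smoothly across a null foliation.

\subsection{Review of the construction of GCM hypersurfaces in \cite{Sh}}

The GCM spheres of Klainerman and Szeftel \cite{KS} solve an elliptic system whose kernel consists of $\ell=1$ modes, so they come in a finite dimensional family. Shen \cite{Sh} builds a hypersurface from a curve in this family. He transports a basis of $\ell=1$ modes along the curve, and he turns the vanishing of the $\ell=1$ modes of certain transversal connection coefficients into an ODE for the curve. We apply this scheme to round spheres, with the conditions
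\begin{equation}\label{gauge}
(\dv\beta)_{\ell=1}=0,\qquad(\curl\beta)_{\ell=1}=0 .
\end{equation}

\subsection{First version of the main theorems}

All data are smooth, and convex always means strictly convex. The precise statements are Theorem \ref{stab} with its corollaries, Theorem \ref{glob} and Theorem \ref{counter}.

\begin{theorem}[Stability, first version]\label{T1}
A QS foliation with convex leaves persists under every $C^6$--small perturbation of the metric, in any signature. Consequently:
\begin{enumerate}
\item Every asymptotically flat $3$--dimensional end is QS outside a compact set. The same holds for asymptotically hyperbolic ends with boundary $\Sp$.
\item On a compact coordinate box, every Lorentzian metric close to an NQS metric with convex cones admits NQS coordinates.
\end{enumerate}
\end{theorem}

Let $\lambda_1\ge\lambda_2$ be the principal curvatures of an expanding null hypersurface. The ratio of shear to expansion is $|B|=(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$.

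\begin{theorem}[Global existence, first version]\label{T2}
Let a spacetime region be foliated by asymptotically flat expanding null hypersurfaces with $|B|<1/10$. Then the whole region is covered by one NQS coordinate system satisfying \eqref{gauge}. On each hypersurface, every round section is the first leaf of a unique such foliation of its exterior.
\end{theorem}

\begin{theorem}[Counterexamples, first version]\label{T3}\leavevmode
\begin{enumerate}
\item There is a QS metric on $\R^3$ with mean convex leaves, Euclidean outside an annulus, with arbitrarily $C^\infty$--small perturbations that admit no QS foliation near the given one.
\item There is a QS null hypersurface, convex except along one generator, with arbitrarily $C^\infty$--small perturbations that have no round section at all.
\item The last assertion of Theorem \ref{T2} is false if $1/10$ is replaced by any number greater than $1/3$.
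\end{enumerate}
\end{theorem}

\begin{remark}
No field equations are imposed, either in the existence theorems or in the counterexamples. In Theorem \ref{T2}, no derivative of the shear is assumed to be small. Item 1 of Theorem \ref{T3} does not exclude foliations far from the given one, and we do not determine the optimal constant between $1/10$ and $1/3$.
\end{remark}

\subsection{Sketch of the proofs}

\noindent{\bf Step 1.} We solve $K=r^{-2}$ for a graph modulo $\ell=1$ modes, and the Kazdan--Warner identity removes the error. This gives round spheres $S[r,\Lambda]$, $\Lambda\in\R^3$, which depend smoothly on the ambient metric. Theorem \ref{T1} follows.

\medskip\noindent{\bf Step 2.} On a null hypersurface, \eqref{gauge} becomes an ODE system for $\Lambda(r)$ and for a rotation of the basis of $\ell=1$ modes.

\medskip\noindent{\bf Step 3.} The spheres must not cross. Their lapse solves an elliptic equation with no maximum principle, and its coefficients are controlled only in $L^\infty$. A weighted estimate for a Green's function shows that the lapse is positive.

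\medskip\noindent{\bf Step 4.} Under \eqref{gauge}, the shift is integrable in $\log r$. This prevents the angular coordinates from concentrating, and a Liouville equation in divergence form then bounds the leaves. Hence the ODE is globally solvable and the leaves exhaust the hypersurface.

\medskip\noindent{\bf Step 5.} For the first counterexample, we construct a mean convex leaf with two annuli on which both families of asymptotic curves have hyperbolic closed orbits. On these annuli, nearby round spheres are determined by finitely many numbers. A generic perturbation supported between the annuli then leaves no solution.

\begin{remark}
Step 2 is the idea taken from \cite{Sh}. There the hypersurface is local and is a small deformation of a background one, so Steps 3--5 have no counterpart.
\end{remark}

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{setup} contains the set-up and the linear theory.
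\item Section \ref{spheres} constructs round spheres.
\item Section \ref{main} proves Theorems \ref{T1} and \ref{T2}.
\item Section \ref{examples} proves Theorem \ref{T3}.
\item The appendices prove Lemmas \ref{pos} and \ref{rigid}.
\end{itemize}

\section{Geometric set-up}\label{setup}

\subsection{Notation and $\ell=1$ modes}

The operators $\nab,\Delta,\dv,\curl,\tr$ refer to $\ga$, and a colon denotes full contraction. We write $J=(J^1,J^2,J^3)$ for the coordinate functions of $\Sp\subset\R^3$, and $(f)_{\ell=1}:=\int_{\Sp}fJ$. For a traceless symmetric tensor $V$, we denote by $|V|$ its nonnegative eigenvalue, so that $|V:V'|\le2|V||V'|$. The norms $\|\cdot\|_p$ are taken with respect to the probability measure $dA_\ga/4\pi$. We set $\rho=\log r$ and fix $\alpha\in(0,1)$.

\subsection{Round spheres and QS tensors}

Let $g$ be a symmetric $2$--tensor on a $3$--manifold. It may be degenerate or indefinite.

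\begin{definition}
A round sphere of radius $e^\rho$ is an embedded surface $S$ such that $(S,g|_S)$ is isometric to $(\Sp,e^{2\rho}\ga)$. We identify the two. Given a transversal vectorfield $n$ which is $g$--orthogonal to $S$, we set
\[
\chi:=\tfrac12e^{-2\rho}(\mathcal L_ng)|_S .
\]
We call $S$ convex if $\chi>0$, and mean convex if $\tr\chi>0$.
\end{definition}

For Riemannian $g$, the tensor $\chi$ is a positive multiple of the second fundamental form. A \emph{QS tensor} is a tensor \eqref{QS} with $W$ an arbitrary function. For its leaves we take $n=\pr_\rho-\beta$, which gives
\begin{equation}\label{chi}
\chi=\ga-\Sym\nab\beta,\qquad\tr\chi=2-\dv\beta .
\end{equation}

For a smooth family of round spheres, the first eigenspaces of the Laplacians form a smooth bundle of rank $3$. A smooth orthonormal frame of this bundle gives a smooth family of isometries with the standard spheres. Hence a foliation by round spheres, parametrized by their radius, puts $g$ in the form \eqref{QS}. Likewise, suppose a spacetime has coordinates $(z,r,\theta)$ such that the level sets of $z$ are null and the coordinate spheres have metric $r^2\ga$. Completing the square then gives \eqref{NQS}.

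The variation of the Gauss curvature at $\ga$ in the direction $v$ is
\[
DK(v)=\tfrac12(\dv\dv v-\Delta\tr v-\tr v).
\]
Its adjoint is given by
\begin{equation}\label{T}
\int w\,DK(v)=-\frac12\int T[w]:v,\qquad T[w]:=(\Delta w+w)\ga-\nab^2w .
\end{equation}
Suppose a round sphere moves with velocity $fn$ plus a tangential field. Its metric changes by $2e^{2\rho}f\chi$ plus a Lie derivative. Hence $K$ changes at the rate $-e^{-2\rho}L_\chi f$, where
\begin{equation}\label{L}
L_\chi f:=-DK(2f\chi),\qquad L^*_\chi w=T[w]:\chi .
\end{equation}
In particular, the lapse $\varphi$ of a family of round spheres of radius $e^\rho$ satisfies
\begin{equation}\label{lapse}
L_\chi\varphi=2 .
\end{equation}
If $\chi=\ga+B$ with $B$ traceless, then
\begin{equation}\label{LB}
L_\chi f=(\Delta+2)f-\dv\dv(fB),\qquad L_\chi^*w=(\Delta+2)w-B:\nab^2w .
\end{equation}

\subsection{Elliptic estimates}

The first lemma is a form of the infinitesimal rigidity of convex surfaces, see \cite{Po,LW}. We recall the proof by Hopf's argument.

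\begin{lemma}\label{fred}
If $\chi>0$, then $L_\chi$ is elliptic, its kernel has dimension $3$, and its range is $\{F:(F)_{\ell=1}=0\}$.
\end{lemma}
\begin{proof}
The principal coefficient $(\tr\chi)\ga-\chi$ is positive, so $L_\chi$ is elliptic of index zero. Since $T[J^p]=0$, it suffices to show that $L_\chi^*w=0$ implies $(\Delta+2)w=0$.

The contravariant tensor $T=T[w]$ is divergence free and satisfies $T^{ab}\chi_{ab}=0$. Take a local complex coordinate with $\chi=\lambda|d\zeta|^2$. Then $T^{\zeta\bar\zeta}=0$, and $\dv T=0$ shows that $q=\lambda^2T^{\bar\zeta\bar\zeta}$ satisfies $|\pr_{\bar\zeta}q|\les|q|$. By the similarity principle \cite{Ve}, the quadratic differential $q\,d\zeta^2$ either vanishes identically or has only isolated zeros of positive order. The orders would add up to $-4$. Hence $T=0$, and $\tr T=(\Delta+2)w=0$.
\end{proof}

\begin{lemma}\label{Lp}
There is an exponent $p>2$ with the following property. If $V$ is symmetric and traceless, $(\Delta+2)f=\dv\dv V$ and $(f)_{\ell=1}=0$, then
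\[
\|f\|_2^2\le\tfrac32\|V\|_2^2,\qquad\|f\|_p\le2\|V\|_p .
\]
\end{lemma}
\begin{proof}
The function $f$ has mean zero, so $f=(\Delta+2)w$ with $w$ supported on $\ell\ge2$. Let $U$ be the traceless part of $\nab^2w$. Then $\|f\|_2^2\le2\|V\|_2\|U\|_2$. On the eigenspace of $-\Delta$ with eigenvalue $\lambda\ge6$, Bochner's formula gives
\[
4\|U\|_2^2=\lambda(\lambda-2)\|w\|_2^2=\frac{\lambda}{\lambda-2}\|f\|_2^2\le\frac32\|f\|_2^2 .
\]
Summing over the eigenspaces proves the first estimate. The map $V\mapsto f$ is a pseudodifferential operator of order zero, so it is bounded on $L^4$. Riesz--Thorin interpolation gives the second estimate for $p$ close to $2$.
\end{proof}

If $|B|\le1/10$, the two lemmas show that
\begin{equation}\label{iso}
\ker L_{\ga+B}\longrightarrow\R^3,\quad f\longmapsto(f)_{\ell=1},\qquad\text{is an isomorphism.}
\end{equation}

\begin{lemma}\label{pos}
Let $|B|\le1/10$. The solution of $L_{\ga+B}\varphi=2$, $(\varphi)_{\ell=1}=0$, is positive everywhere.
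\end{lemma}
\begin{proof}See Appendix \ref{appA}.\end{proof}

\subsection{Background null hypersurfaces}\label{back}

We consider null hypersurfaces $\NN=\{(s,x):s\ge s_0,\ x\in\Sp\}$ with generators $x=$ const and induced tensor
\[
g=e^{2s}\,\gh_s ,
\]
where the metrics $\gh_s$ on $\Sp$ have the same area form as $\ga$. Thus $e^s$ is the luminosity distance of Bondi and Sachs. The endomorphism $B=\frac12\gh^{-1}\pr_s\gh$ is traceless and $\gh$--symmetric. Its nonnegative eigenvalue $|B|$ is the ratio of shear to expansion. We assume:
\begin{enumerate}
\item[\bf A1.] $|B|<1/10$ on $\NN$.
\item[\bf A2.] There are constants $C_0>0$ and $\ep\in(0,1]$ such that
\[
C_0^{-1}\ga\le\gh_s\le C_0\ga,\qquad|\nab\gh_s|\le C_0,\qquad|B|\le C_0e^{-\ep s}.
\]
\end{enumerate}
The constant $C_0$ is arbitrary. The usual asymptotic flatness conditions give {\bf A2} with $\ep=1$.

A \emph{section} is a graph $\{s=f(x)\}$. Its metric is $e^{2f(x)}\gh_{f(x)}(x)$. On a round section we take $n=\pr_s$. Transferring $B$ to $(\Sp,\ga)$ by the isometry, we then have $\chi=\ga+B$.

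\section{Round spheres}\label{spheres}

Let $g$ be a symmetric tensor on $[-\delta,\delta]\times\Sp$. We denote by $\KK(g,h)$ the Gauss curvature of the graph $\{(h(\theta),\theta)\}$, whenever its induced metric is positive definite.

\begin{lemma}\label{jet}
$\KK(g,h)(\theta)$ is a smooth function of $\theta$, of the $2$--jet of $g$ at $(h(\theta),\theta)$, and of $\nab h(\theta)$ and $\nab^2h(\theta)$.
\end{lemma}
\begin{proof}
Let $F$ be the graph map and $\sigma_{ab}=g(F_a,F_b)$ in local coordinates. Second derivatives of $\sigma$ enter the curvature only through $\pr_1^2\sigma_{22}+\pr_2^2\sigma_{11}-2\pr_1\pr_2\sigma_{12}$. The third derivatives of $F$ cancel in this expression.
\end{proof}

We use the Kazdan--Warner identity \cite{KW,BE}: if $Y$ is a conformal Killing field of a metric $\sigma$ on $\Sp$, then $\int Y(K_\sigma)\,dA_\sigma=0$. It was used to control $\ell=1$ modes of constant mean curvature spheres in \cite{NT}.

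\begin{lemma}\label{kw}
If $\|\sigma-\ga\|_{C^1}$ is small enough and $K_\sigma=1+c\cdot J$ with $c\in\R^3$, then $c=0$.
\end{lemma}
\begin{proof}
Let $\ep=\|\sigma-\ga\|_{C^1}$. Define $D_\sigma Y$ by taking the $\sigma$--traceless part of $\mathcal L_Y\sigma$ and then its $\ga$--traceless part. For small $\ep$, the kernel of $D_\sigma$ consists of the conformal Killing fields of $\sigma$. The operator $D_\ga:H^1\to L^2$ is onto, and $\|D_\sigma-D_\ga\|\les\ep$. Since $D_\ga\nab(c\cdot J)=0$, there is $Y\in\ker D_\sigma$ with $\|Y-\nab(c\cdot J)\|_{H^1}\les\ep|c|$. Hence
\[
0=\int Y(c\cdot J)\,dA_\sigma=\Big(\frac{8\pi}3+O(\ep)\Big)|c|^2 .\qedhere
\]
\end{proof}

The next proposition is a variant of the openness theorems in \cite{Po,LW,Ro}. We need it with smooth dependence on the ambient tensor.

\begin{proposition}\label{family}
Let $g_0$ be a tensor on $[-\delta,\delta]\times\Sp$ which induces $\ga$ on $\{0\}\times\Sp$. Assume $\chi>0$, where $n$ is normalized so that its first component is $1$. Let $e_1,e_2,e_3$ be an $L^2$--orthonormal basis of $\ker L_\chi$.

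If $\|g-g_0\|_{C^6}$ and $\Lambda\in\R^3$ are small, there is a unique $h=h[g,\Lambda]$ in a fixed neighborhood of $0$ in $C^{2,\alpha}$ such that
\[
\KK(g,h)=1,\qquad\int he_p=\Lambda_p,\quad p=1,2,3 .
\]
It satisfies $\|h\|_{C^{2,\alpha}}\les\|g-g_0\|_{C^6}+|\Lambda|$. It is smooth jointly in $\theta$, in $\Lambda$, and in any parameters on which the data depend smoothly. The constants are uniform if $g_0$ ranges in a bounded subset of $C^\infty$ on which $\chi$ is uniformly positive.
\end{proposition}
\begin{proof}
Consider the map $C^6\times C^{2,\alpha}\times\R^3\to C^{0,\alpha}\times\R^3$ given by
\begin{equation}\label{F}
\mathcal F(g,h,c)=\Big(\KK(g,h)-1-c\cdot J,\ \Big(\int he_p\Big)_{p}\Big).
\end{equation}
By Lemma \ref{jet}, it is $C^2$ with bounded derivatives near $(g_0,0,0)$. Its differential in $(h,c)$ at that point is $(h,c)\mapsto(-L_\chi h-c\cdot J,(\int he_p)_p)$. This is an isomorphism by Lemma \ref{fred}. The inverse is uniformly bounded on compact sets of positive tensors $\chi$.

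The implicit function theorem gives a unique small solution of $\mathcal F=(0,\Lambda)$, with the stated bound. It is smooth by elliptic regularity. Smooth dependence on parameters follows from the implicit function theorem in $C^{k,\alpha}$ for each $k$. Finally, the metric of the graph is $C^1$--close to $\ga$, so $c=0$ by Lemma \ref{kw}.
\end{proof}

\section{Construction of quasi-spherical foliations}\label{main}

For an open interval $I$, let $I_\delta=\{\rho:[\rho-\delta,\rho+\delta]\subset I\}$. For a tensor $g$ on $I\times\Sp$, let $\|g\|_{(m)}$ be the $C^m$ norm of $e^{-2\rho}g$ with respect to $d\rho^2+\ga$. The two existence theorems can now be stated in full.

\begin{theorem}[Stability, version 2]\label{stab}
Let $g_0$ be a QS tensor on $I\times\Sp$, where $I$ may be unbounded. Assume $\|g_0\|_{(m)}<\infty$ for all $m$, and $\chi\ge c_0\ga$ with $c_0>0$. For each $\delta>0$ there are $\ep_0,C>0$, depending only on $\delta$ and on these bounds, with the following property.

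If $\|g-g_0\|_{(6)}\le\ep_0$, there is a smooth function $h$ on $I_\delta\times\Sp$ such that each
\[
S_\rho=\{(\rho+h(\rho,\theta),\theta):\theta\in\Sp\}
\]
is a round sphere of radius $e^\rho$ for $g$, and
\begin{equation}\label{hest}
\|h(\rho,\cdot)\|_{C^{2,\alpha}}+\|\pr_\rho h(\rho,\cdot)\|_{C^{2,\alpha}}\le C\|g-g_0\|_{(6)} .
\end{equation}
The $S_\rho$ foliate an open set containing $I_{2\delta}\times\Sp$. If $g_0$ and $g$ depend smoothly on parameters, so does $h$.
\end{theorem}

\begin{theorem}[Global existence, version 2]\label{glob}\leavevmode
\begin{enumerate}
\item Let $\NN$ satisfy {\bf A1--A2}, and let $\{s=f_0\}$ be a round section of radius $e^{\rho_0}$ in its interior. Then $\{s\ge f_0\}$ has QS coordinates $(\rho,\theta)\in[\rho_0,\infty)\times\Sp$ which start from this section and satisfy \eqref{gauge}. They are unique up to a fixed element of $O(3)$, and $\rho-s$ is bounded.
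\item Let $I$ be an open interval and $s_0$ a smooth function on $I$. Let $\MM=\{(z,s,x):z\in I,\ s\ge s_0(z)\}$ be a spacetime whose level sets of $z$ are as in Section \ref{back} and satisfy {\bf A1--A2}. Then there are smooth maps $r:\MM\to(0,\infty)$ and $\theta:\MM\to\Sp$ such that $(z,r,\theta)$ is a diffeomorphism onto its image, and \eqref{NQS} and \eqref{gauge} hold on all of $\MM$.
\end{enumerate}
\end{theorem}

In item 2 no round section is assumed to exist. The coordinate spheres of small radius may be cut by the inner boundary of $\MM$.

\subsection{Proof of Theorem \ref{stab} and consequences}

For $\rho\in I_\delta$, translate $[\rho-\delta,\rho+\delta]$ to $[-\delta,\delta]$ and multiply $g_0$ and $g$ by the constant $e^{-2\rho}$. Call the results $g_0^\rho$ and $g^\rho$. Proposition \ref{family} applies uniformly to the tensors $g_0^\rho$. We set $h(\rho,\cdot)=h[g^\rho,0]$. This gives the round spheres and the bound for $h$ in \eqref{hest}.

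The kernels of $L_{\chi(\rho)}$ have constant dimension, so their $L^2$ projections are smooth in $\rho$ with bounded derivative. We choose the basis $e_p(\rho)$ by parallel transport, so that $\pr_\rho e_p$ is bounded. Differentiating the equations for $h$ gives
\[
D_h\KK(g^\rho,h)\,\pr_\rho h=-E_\rho(g,h),\qquad\int(\pr_\rho h)e_p=-\int h\,\pr_\rho e_p ,
\]
where $E_\rho(g,h)$ is the $\rho$--derivative of $\KK(g^\rho,h)$ at fixed $h$. By Lemma \ref{jet}, $E_\rho$ is uniformly Lipschitz from $C^6\times C^{2,\alpha}$ to $C^{0,\alpha}$. Since $g_0$ is QS, $E_\rho(g_0,0)=0$. Both right hand sides are therefore $O(\|g-g_0\|_{(6)})$. The differential of \eqref{F} is uniformly invertible, so \eqref{hest} follows.

For small $\ep_0$ we have $|h|\le\delta/2$ and $|\pr_\rho h|\le1/2$. Hence $(\rho,\theta)\mapsto(\rho+h,\theta)$ is a diffeomorphism onto an open set containing $I_{2\delta}\times\Sp$.\qed

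\begin{corollary}\label{ends}
The following Riemannian metrics are QS outside a compact set:
\begin{enumerate}
\item any metric on the exterior of a ball in $\R^3$ with $|x|^k|\pr^k(g_{ij}-\delta_{ij})|\to0$ at infinity for $0\le k\le6$;
\item any smoothly conformally compact, asymptotically hyperbolic end with boundary $\Sp$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{stab} on $I=(\rho_0,\infty)$ with $\rho_0$ large. In the first case $g_0$ is Euclidean. In the second, use the geodesic defining function $e^{-\rho}$ of a round representative of the conformal infinity. Then $e^{-2\rho}g=e^{-2\rho}d\rho^2+\ga+O(e^{-\rho})$ with all derivatives. We take for $g_0$ the null cone $e^{2\rho}\ga$. In both cases $\chi=\ga$, and $\ep_0$ is independent of $\rho_0$.
\end{proof}

\begin{corollary}\label{open}
Let ${\bf g}_0$ have the form \eqref{NQS}, with $\ga-\Sym\nab\beta>0$, on a compact neighborhood of the box $[z_0,z_1]\times[r_0,r_1]\times\Sp$. Every Lorentzian metric ${\bf g}$ which is sufficiently $C^8$--close to ${\bf g}_0$ there has NQS coordinates on a neighborhood of the box.
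\end{corollary}
\begin{proof}
From the spheres $\{z=\text{const},\ r=r_0\}$, send out the outgoing normal null geodesics of ${\bf g}$, with initial velocity normalized by $dr=1$. Compose the resulting exponential map with the inverse of the one for ${\bf g}_0$. We obtain a map $\Theta$ which is $C^7$--close to the identity on a slightly larger box. The level sets of $z$ are null for $\Theta^*{\bf g}$, and $\Theta^*{\bf g}$ is $C^6$--close to ${\bf g}_0$. Apply Theorem \ref{stab} to these level sets, with $z$ as a parameter.
\end{proof}

\subsection{ODE system for the $\ell=1$ modes}\label{ode}

We turn to item 1 of Theorem \ref{glob}. Every round section is convex by {\bf A1}. Near a given one, we apply Proposition \ref{family} to the constant multiples $e^{-2\rho}g$. The nearby round sections thus form a smooth family $\{s=f[\rho,\Lambda]\}$, of radius $e^\rho$. On each of them, the three functions $\pr_{\Lambda_p}f$ are a basis of $\ker L_{\ga+B}$.

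A curve $\Lambda(\rho)$ defines sections $f_\rho=f[\rho,\Lambda(\rho)]$ with lapse
\[
\varphi=\frac{d}{d\rho}f_\rho=\pr_\rho f+\Lambda'\cdot\pr_\Lambda f .
\]
We take $\ell=1$ modes with respect to the round metric of each section. By \eqref{iso}, the condition $(\varphi)_{\ell=1}=0$ is equivalent to the smooth ODE
\begin{equation}\label{ODE}
\Lambda'=-\big[(\pr_\Lambda f)_{\ell=1}\big]^{-1}(\pr_\rho f)_{\ell=1}.
\end{equation}
The condition does not depend on the chart $(\rho,\Lambda)$. It therefore defines a smooth vectorfield on the manifold of round sections. Let $f_\rho$, $\rho_0\le\rho<\rho_*\le\infty$, be the maximal integral curve starting at $f_0$. By \eqref{lapse} and Lemma \ref{pos},
\begin{equation}\label{mono}
\frac{d}{d\rho}f_\rho>0 .
\end{equation}

Let $\sigma_\rho(x)=\gh_{f_\rho(x)}(x)$. Choose a smooth family of orientation preserving diffeomorphisms $\Phi_\rho$ of $\Sp$ with
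\begin{equation}\label{Phi}
\Phi_\rho^*\ga=e^{2(f_\rho-\rho)}\sigma_\rho .
\end{equation}
Then $\rho$ and $\theta=\Phi_\rho(x)$ are QS coordinates. Their shift is given by $\pr_\rho\Phi_\rho=-\beta\circ\Phi_\rho$. Since $\pr_\rho-\beta=\varphi\,\pr_s$, formula \eqref{chi} becomes
\begin{equation}\label{beta}
\Sym\nab\beta=(1-\varphi)\ga-\varphi B .
\end{equation}
Thus $\dv\beta=2(1-\varphi)$, and \eqref{ODE} is the first condition in \eqref{gauge}.

Replacing $\Phi_\rho$ by $R(\rho)\Phi_\rho$, with $R(\rho)\in SO(3)$, replaces $\beta$ by $R_*(\beta-R^{-1}R'\theta)$. So the second condition in \eqref{gauge} says that $R^{-1}R'$ is the $L^2$ projection of $\beta$ on the Killing fields. This linear ODE is solvable on all of $[\rho_0,\rho_*)$, and from now on we assume \eqref{gauge}. Uniqueness for the two ODEs gives the uniqueness in Theorem \ref{glob}.

\subsection{Estimates for the leaves}

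\begin{proposition}\label{apriori}
The functions $f_\rho-\rho$, $\rho\in[\rho_0,\rho_*)$, are bounded in $C^{0,\alpha'}(\Sp)$ for some $\alpha'>0$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Decay of the shift. By \eqref{lapse} and \eqref{LB}, we have $(\Delta+2)(\varphi-1)=\dv\dv(\varphi B)$. Lemma \ref{Lp} gives
\[
\|\varphi B\|_p\le\|B\|_p+\tfrac1{10}\|\varphi-1\|_p\le\|B\|_p+\tfrac15\|\varphi B\|_p ,
\]
where the norms are taken in the variable $\theta$. By \eqref{gauge}, $\beta$ is orthogonal to the conformal Killing fields. The traceless part of \eqref{beta} is an elliptic system for $\beta$. Since $p>2$, we obtain
\[
\|\beta\|_\infty\les\|\beta\|_{W^{1,p}}\les\|\varphi B\|_p\les\|B\|_p .
\]
By \eqref{Phi}, the Jacobian of $\Phi_\rho$ is $e^{2(f_\rho-\rho)}$, so
\begin{equation}\label{area}
\int e^{2(f_\rho-\rho)}dA_\ga=4\pi .
\end{equation}
Using $|B|^p\le|B|^2$, {\bf A2} and H\"older's inequality, we infer
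\[
\|B\|_p^p\les e^{-2\ep\rho}\int e^{2(1-\ep)(f_\rho-\rho)}dA_\ga\les e^{-2\ep\rho}.
\]
Hence $\|\beta\|_\infty$ is integrable on $[\rho_0,\rho_*)$, and $\Phi_\rho$ converges uniformly as $\rho\to\rho_*$. In particular, the family $\Phi_\rho$ is equicontinuous.

\medskip\noindent{\bf Step 2.} Higher integrability. By \eqref{Phi} and {\bf A2}, the maps $\Phi_\rho$ are uniformly quasiconformal. We use the theorem of Bojarski and Gehring, see \cite{AIM}. It states that the Jacobian of a planar quasiconformal map on a disc $2D$ is bounded in $L^q(D)$ by a constant times its $L^1(2D)$ norm. Here $q>1$ depends only on the dilatation, and the constant only on the dilatation and on $D$.

By equicontinuity, there is a fixed finite cover of $\Sp$ by discs $D$ such that each $\Phi_\rho(2D)$ lies in a hemisphere. Applying the theorem in stereographic charts gives
\begin{equation}\label{Lq}
\big\|e^{2(f_\rho-\rho)}\big\|_{L^q(\Sp,\ga)}\les1 .
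\end{equation}

\noindent{\bf Step 3.} The Liouville equation. Let $\sigma$ be a metric with the area form of $\ga$. Take a local oriented $\ga$--orthonormal frame and its image under $\sigma^{-1/2}$, which is $\sigma$--orthonormal. The difference of their connection forms does not depend on the frame. It follows that $K_\sigma=1+\dv Y$, where $Y$ is linear in $\nab\sigma$ with coefficients smooth in $\sigma$.

For $\sigma(x)=\gh_{f(x)}(x)$ we have $\nab\sigma=\nab\gh+df\otimes\pr_s\gh$. The curvature $K$ of $e^{2f}\sigma$ satisfies $e^{2f}K=K_\sigma-\dv(\sigma^{-1}df)$. Thus, for every section,
\begin{equation}\label{liou}
\dv\big(A(f,x)\,df+b(f,x)\big)=1-e^{2f}K .
\end{equation}
The coefficients $A,b$ are smooth, and they are bounded by {\bf A1--A2}. Comparing the terms in $\nab^2f$ shows that the symmetric part of $A$ is $(\mathrm{Id}-B)\gh^{-1}$, which is uniformly positive.

For $f=f_\rho$ we have $K=e^{-2\rho}$, so the right hand side is bounded in $L^q$ by \eqref{Lq}. The energy estimate bounds $f_\rho$ minus its mean in $H^1$. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} then bounds it in $C^{0,\alpha'}$. Finally, \eqref{area} bounds the mean of $f_\rho-\rho$.
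\end{proof}

\subsection{Proof of Theorem \ref{glob}}

\noindent{\bf Step 1.} Suppose $\rho_*<\infty$. By Proposition \ref{apriori}, the sections stay in a compact part of $\NN$ and are uniformly H\"older. Schauder estimates for \eqref{liou} bound them in every $C^k$. By \eqref{mono}, they converge smoothly to a round section of radius $e^{\rho_*}$. In a chart around that section, \eqref{ODE} continues the solution beyond $\rho_*$, a contradiction.

Hence $\rho_*=\infty$. By \eqref{mono} and Proposition \ref{apriori}, the map $(\rho,x)\mapsto(f_\rho(x),x)$ is a diffeomorphism onto $\{s\ge f_0\}$. This proves item 1.

\medskip\noindent{\bf Step 2.} For item 2, we first extend $\gh$ to all $s\in\R$. Write $\gh=\ga\exp(2H)$ with $H$ symmetric and traceless. Extend $H$ smoothly to a neighborhood of $\MM$ on which {\bf A1} still holds. Replace $H(z,s)$ by $H(z,\varsigma(z,s))$, where $\varsigma=s$ on $\MM$, $0\le\pr_s\varsigma\le1$, and $\varsigma$ becomes independent of $s$ slightly below $s_0(z)$. Further down, multiply $H$ by a cutoff which decreases to $0$ so slowly that {\bf A1} persists.

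These operations can be performed smoothly in $z$. The extended hypersurfaces satisfy {\bf A1--A2}, and $\gh=\ga$ for $s\le s_1(z)$, where $s_1$ is smooth.

For $\rho<s_1(z)$, the system of Section \ref{ode} is solved by $f_\rho=\rho$ and $\Phi_\rho=\mathrm{id}$. By item 1, this solution continues to a QS foliation of the whole extended hypersurface. The charts and the ODEs depend smoothly on $z$ by Proposition \ref{family}. Hence so do $f_\rho$ and $\Phi_\rho$. Restricting $r=e^\rho$ and $\theta$ to $\MM$ proves item 2.\qed

\section{Counterexamples}\label{examples}

\begin{theorem}[Counterexamples, version 2]\label{counter}\leavevmode
\begin{enumerate}
\item There are an integer $m_0$ and a vectorfield $\beta$ on $\Sp$ with $\dv\beta<2$ such that the following holds. Let $g_0$ be any QS tensor whose shift at $\rho=0$ is $\beta$. Then there are $\delta>0$ and tensors $g_i\to g_0$ in $C^\infty$ for which no graph $\{\rho=h(\theta)\}$ with $\|h\|_{C^{m_0}}\le\delta$ is a round sphere of radius $1$. The $g_i$ have the same signature as $g_0$ and agree with it outside a fixed compact set.
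\item There is a QS tensor $g_0$ on $[0,1]\times\Sp$ with $W=0$, and with $\chi>0$ off one generator, which is a $C^\infty$ limit of degenerate tensors with the same generators and no round section.
\item For every $k>1/3$, there is a null hypersurface satisfying {\bf A2} and $|B|<k$, with a round section which is not a leaf of any QS foliation, even of a one-sided neighborhood.
\end{enumerate}
\end{theorem}

To obtain item 1 of Theorem \ref{T3}, take $W=1$ and the shift $\varsigma(\rho)\beta$, where $0\le\varsigma\le1$ has compact support and $\varsigma(0)=1$. All leaves are then mean convex by \eqref{chi}.

\subsection{Proof of item 1}

The following estimate holds without boundary conditions. It is an elementary analogue of the radial point estimates of microlocal analysis, see \cite{Va}.

\begin{lemma}\label{rigid}
Let $\Omega$ be a compact annulus. Let $L$ be a second order operator on $\Omega$ with principal part $XY$, where the vectorfields $X,Y$ are pointwise independent. Assume that each of them is transversal to $\pr\Omega$ and has a finite nonzero number of closed orbits, all hyperbolic. Then for every large $m$ there are a constant $C$ and a finite set $Z\subset\Omega$ such that
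\[
\|f\|_{C^m(\Omega)}\le C\Big(\|\widetilde Lf\|_{C^{m-1}(\Omega)}+\max_Z|f|\Big)
\]
for all smooth $f$, and for all $\widetilde L$ whose coefficients are sufficiently $C^{m+1}$--close to those of $L$.
\end{lemma}
\begin{proof}See Appendix \ref{appB}.\end{proof}

\noindent{\bf Step 1.} Definition of $\beta$. Let $t=J^3$, let $\om$ be the longitude, and let $E=1-t^2$. Then $\ga=E^{-1}dt^2+E\,d\om^2$. Divide the band $U=\{3/4\le t\le7/8\}$ into three consecutive closed bands $U_1,V,U_2$. In the interior of each $U_i$ choose two disjoint closed bands. We call these four bands \emph{active}.

Choose functions $b(t)$ and $e(t)$ with compact support in $(-1,1)$ as follows. We require $b'<2$ everywhere and $b=1$ on $U$. We also require that $\kappa:=Ee'$ equal $1$ on one active band of each $U_i$, and $-1$ on the other. Let $\psi(t,\om)$ be supported in the interiors of the active bands, and let $\mu>0$ be small. Set
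\[
\beta=(b-\mu^{-1}\psi_\om)\,\pr_t+(\mu^{-2}e+\mu^{-1}\psi_t)\,\pr_\om .
\]
Then $\dv\beta=b'<2$. On $U$, formula \eqref{chi} gives
\[
\chi_{\om\om}=E+t+\mu^{-1}A,\qquad\chi_{tt}=\frac{E-t-\mu^{-1}A}{E^2},\qquad2\chi_{t\om}=-\mu^{-2}\kappa+\mu^{-1}G,
\]
where
\[
A=-E\psi_{t\om}-t\psi_\om,\qquad G=E^{-1}\psi_{\om\om}-E\psi_{tt}.
\]

Since $E<t$ on $U$, we have $\chi_{tt}<0<\chi_{\om\om}$ off the support of $\psi$. On the active bands, $\det\chi=-\frac14\mu^{-4}+O(\mu^{-3})$. So $\chi$ is indefinite on $U$ for small $\mu$.

The two null lines of $\chi$ are distinguished by whether $\chi(\xi,\xi)$ increases or decreases as $\xi$ rotates positively through them. Both line fields are transversal to every circle $\{t=\text{const}\}$ which misses the support of $\psi$. In particular they are orientable. Hence the principal part of $L_\chi$ on $U$ is $XY$, where $X$ and $Y$ span the null lines.

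\medskip\noindent{\bf Step 2.} Closed orbits. A closed orbit cannot meet a transversal circle, so it lies in an active band. There, one null line is close to $\pr_t$ and has no closed orbits. The other is close to $\pr_\om$. It is spanned by $X$ for one sign of $\kappa$, and by $Y$ for the other. Solving $\chi_{tt}v^2+2\chi_{t\om}v+\chi_{\om\om}=0$ and using $\kappa^2=1$, we find its slope
\[
\frac{dt}{d\om}=v=\mu\kappa A+\mu^2\big(\kappa(E+t)+AG\big)+O(\mu^3).
\]
Let $\langle\cdot\rangle$ denote the average in $\om$. Since $\langle A\rangle=0$, the return map is $t\mapsto t+2\pi\mu^2D(t)+O(\mu^3)$ in $C^1$, where
\[
D=\kappa(E+t)+Q,\qquad Q=\langle AG\rangle+\Big\langle\pr_tA\int_0^\om A\Big\rangle .
\]
On each active band take $\psi=\eta(t)\cos(j\om+\kappa t)$, with $\eta$ a nonzero bump function and $j$ a large integer. Then
\[
Q=-\langle\psi_{t\om}\psi_{\om\om}\rangle+O(j)=-\tfrac12\kappa j^3\eta^2+O(j).
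\]
Fix $j$ such that $-\kappa Q/(E+t)$ is positive somewhere. This function vanishes near the edges of the band and is quadratic in $\psi$. By Sard's theorem, after multiplying $\psi$ by a constant, it attains the value $1$ and $1$ is a regular value. So $D$ has zeros, and they are all simple.

For small $\mu$, the return map therefore has a finite nonzero number of fixed points, all hyperbolic. We fix such a $\mu$. Lemma \ref{rigid} now applies to $L_\chi$ on $U_1$, $U_2$ and $U$. We fix one $m$ for all three, let $Z$ be the union of the three finite sets, and set $m_0=m+3$.

\medskip\noindent{\bf Step 3.} The perturbations. Let $N>\#Z$. On $V$ the coefficients of $L_\chi^*$ do not depend on $\om$, and the coefficient of $\pr_t^2$ does not vanish. Separation of variables gives real solutions $w_1,\dots,w_N$ of $L^*_\chi w=0$ on $V$ with distinct angular frequencies, all at least $2$.

The only solutions of $T[w]=0$ on $V$ are the functions $c\cdot J$. So the tensors $T[w_i]$ are linearly independent. By \eqref{T}, there are symmetric tensors $v_1,\dots,v_N$, supported in the interior of $V$, such that
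\[
\int_Vw_i\,DK(v_l)=\delta_{il}.
\]
For small $a\in\R^N$, define $g_a$ by computing the norm in \eqref{QS} with $\ga+\varsigma(\rho)\sum_la_lv_l$ instead of $\ga$. Here $\varsigma$ is a cutoff equal to $1$ near $\rho=0$. The signature is unchanged.

\medskip\noindent{\bf Step 4.} Conclusion. Suppose $\KK(g_a,h)=\KK(g_{a'},h')=1$, where $|a|$, $|a'|$, $\|h\|_{C^{m_0}}$ and $\|h'\|_{C^{m_0}}$ are at most $\delta$. By Lemma \ref{jet}, the difference $f=h-h'$ solves a linear equation
\begin{equation}\label{diff}
\widetilde Lf=\sum_l(a_l-a_l')F_l .
\end{equation}
Here $\widetilde L=L_\chi+O(\delta)$ and $F_l=DK(v_l)+O(\delta)$ in $C^{m+1}$, and $F_l$ is supported in the interior of $V$. For small $\delta$, Lemma \ref{rigid} gives
\[
\|f\|_{C^m(U_1\cup U_2)}\les\max_Z|f|,\qquad\|f\|_{C^m(U)}\les|a-a'|+\max_Z|f| .
\]
Multiply \eqref{diff} by $w_i$ and integrate by parts over $V$. Since $\pr V\subset U_1\cup U_2$, we obtain
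\[
|a-a'|\les\|f\|_{C^1(U_1\cup U_2)}+\delta\big(\|f\|_{C^2(V)}+|a-a'|\big)\les\max_Z|f|+\delta|a-a'| .
\]
For small $\delta$ this gives $|a-a'|\les\max_Z|h-h'|$. Hence the set of $a$ with $|a|\le\delta$ for which such an $h$ exists is a Lipschitz image of a subset of $\R^{\#Z}$. It has measure zero in $\R^N$. Any sequence tending to $0$ in its complement proves item 1.\qed

\subsection{Proof of item 2}

Use stereographic coordinates $y$ with $\ga=(1+|y|^2/4)^{-2}|dy|^2$. For the conformal field $\beta_0=y\cdot\pr_y$, we have
\[
\ga-\Sym\nab\beta_0=\frac{|y|^2/2}{1+|y|^2/4}\,\ga ,
\]
which is positive on $\Sp\setminus\{y=0\}$. Let $\beta_1=-(\frac12y_1^3+2y_1y_2^2)\pr_1-\frac12y_2^3\pr_2$. Then $\ga-\Sym\nab(\beta_0+\beta_1)=Q(y)+O(|y|^4)$, where
\[
Q_{11}=2y_1^2+\tfrac52y_2^2,\qquad Q_{12}=2y_1y_2,\qquad Q_{22}=\tfrac12y_1^2+2y_2^2 .
\]
The matrix $Q(y)$ is positive definite for $y\ne0$.

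Let $\eta$ be a logarithmic cutoff with small support, equal to $1$ near $y=0$, such that $0\le\eta\le1$ and $|y||\nab\eta|$ is small. For $\beta=\beta_0+\eta\beta_1$, the tensor $\chi$ is a convex combination of the two tensors above, plus $O(|\nab\eta||y|^3)$. Hence $\chi>0$ off $y=0$.

Let $g_0$ be \eqref{QS} with this $\beta$ and $W=0$. Let $\Phi_\rho$ be the flow of $-\beta$, so that $\Phi_\rho(x)=e^{-\rho}x+O(|x|^3)$. In the coordinates $(\rho,x)$ defined by $y=\Phi_\rho(x)$, the tensor $g_0$ is the family of round metrics $\sigma_\rho=e^{2\rho}\Phi_\rho^*\ga$. Moreover,
\[
\sigma_\rho=|dx|^2+O(|x|^2),\qquad\pr_\rho\sigma_\rho=2e^{2\rho}\Phi_\rho^*\chi=2e^{-2\rho}Q(x)+O(|x|^3).
\]
Let $P$ be a symmetric tensor on $\Sp$ equal to $x_1^3\,dx_2^2$ near $x=0$, and replace $\sigma_\rho$ by $\sigma_\rho+\ep P$. Near $x=0$, the metric of an arbitrary section $\{\rho=f(x)\}$ is then $\sigma_{f(0)}+v+O(|x|^4)$, where
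\[
v=(c_1x_1+c_2x_2)Q(x)+\ep x_1^3\,dx_2^2,\qquad c_i=2e^{-2f(0)}\pr_if(0).
\]
Its curvature is
\begin{align*}
K&=e^{-2f(0)}-\tfrac12\big(\pr_2^2v_{11}+\pr_1^2v_{22}-2\pr_1\pr_2v_{12}\big)+O(|x|^2)\\
&=e^{-2f(0)}-4c_2x_2-3\ep x_1+O(|x|^2).
\end{align*}
If $\ep\ne0$, this is not constant for any $f$.\qed

\subsection{Proof of item 3}

Choose $q\in(3/2,2)$ with $(q-1)/q<k$. Let $t=J^3$ and $a>1$, and set
\[
R=(a^2-t^2)^{-q},\qquad\vartheta=\frac{1-t^2}{a^2-t^2}\in[0,1).
\]
Let $w(t)$ be the smooth even solution of $w-tw'=R$. The eigenvalues of $\nab^2w+w\ga$ are $R$ along the parallels and $R(1-2q\vartheta)$ along the meridians.

Let $0\le\eta\le1$ be a smooth function which vanishes near $0$ and equals $1$ on $[1/q,1]$. Let $B_0$ be the traceless tensor with eigenvalue $\frac{q-1}q\eta(\vartheta)$ along the meridians. By \eqref{LB},
\[
L^*_{\ga+B_0}w=2R\big(1-q\vartheta+(q-1)\eta\vartheta\big)\ge0 .
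\]
On the other hand, $(\Delta+2)w=2R(1-q\vartheta)$, and
\[
2a^2R(1-q\vartheta)+\frac d{dt}\big[t(1-t^2)R\big]=R\big[2(a^2-1)+(3-2q)(1-t^2)\big].
\]
As $a\downarrow1$, the integral of the right hand side over $[-1,1]$ tends to $(3-2q)\int(1-t^2)^{1-q}dt<0$, by dominated convergence. We fix $a$ such that $\int_{\Sp}w<0$.

Take $\gh_s=\ga\exp(2\varsigma(s)B_0)$, where $\varsigma$ has compact support, $\varsigma(0)=0$, $\varsigma'(0)=1$ and $|\varsigma'|\le1$. The section $\{s=0\}$ is round, with $\chi=\ga+B_0$. Suppose it were a leaf of a QS foliation. The lapse $\varphi$ would have no zeros, and it would have mean $1$ by \eqref{lapse}. So $\varphi>0$, and $2\int w=\int\varphi\,L^*_{\ga+B_0}w\ge0$. This is a contradiction.\qed

\appendix
\section{Proof of Lemma \ref{pos}}\label{appA}

\noindent{\bf Step 1.} The function $\varphi$ has mean $1$. By Lemma \ref{Lp},
\[
\|\varphi-1\|_2^2\le\tfrac3{200}\|\varphi\|_2^2=\tfrac3{200}\big(1+\|\varphi-1\|_2^2\big).
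\]
Hence
\begin{equation}\label{phi2}
\|\varphi-1\|_2\le\sqrt{3/197}<0.124 .
\end{equation}

\noindent{\bf Step 2.} Let $P=\Delta-B:\nab^2$, so that $P^*\varphi=2(1-\varphi)$. By the maximum principle, $\ker P$ consists of the constants, and the range of $P$ contains no positive function. So $\ker P^*$ is spanned by a function $\nu\ge0$. By the strong maximum principle, $\nu>0$.

Fix $y\in\Sp$ and set $c=\nu(y)^{-1}\int\nu>0$. Then the equation $Pw=c\,\delta_y-1$ has a solution $w$, which is smooth off $y$. It satisfies the usual Green's function bounds $|w|\les1+|\log d|$ and $|\nab^jw|\les d^{-j}$ for $j=1,2$, where $d$ is the distance to $y$. We use these bounds only to know that the norms below are finite.

Let $\overline w$ be the mean of $w$. Testing the equation against $\varphi$ gives
\begin{equation}\label{rep}
\frac{c\,\varphi(y)}{4\pi}=1+\frac2{4\pi}\int(1-\varphi)(w-\overline w)\ge1-2\|\varphi-1\|_2\|w-\overline w\|_2 .
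\end{equation}

\noindent{\bf Step 3.} We bound $w$ by a weighted estimate in the spirit of Cordes \cite{Co}. Write $\ga=\sech^2\tau\,|d\zeta|^2$, where $\zeta=\tau+i\om$ and $y$ lies at $\tau=-\infty$. Put $x=e^\tau$ and
\[
\mathcal Hw:=w_{\zeta\zeta}+\tanh\tau\,w_\zeta .
\]
Then $\Delta w=4\cosh^2\tau\,w_{\zeta\bar\zeta}$, and the eigenvalues of $\nab^2w$ differ by $4\cosh^2\tau\,|\mathcal Hw|$.

The function $w_0=\log\frac{x^2}{1+x^2}$ satisfies
\[
\Delta w_0=-1\ \text{ off }y,\qquad\mathcal Hw_0=-(1+x^2)^{-2},\qquad\|w_0-\overline{w_0}\|_2=1 .
\]
The last identity holds because $e^{w_0}$ is uniformly distributed on $[0,1]$. Add a constant to $w$ so that $v=w-w_0$ vanishes at the antipode of $y$. Off $y$ we have $\Delta v=B:\nab^2w$, and therefore
\begin{equation}\label{cordes}
|v_{\zeta\bar\zeta}|\le\tfrac1{10}\big(|\mathcal Hw_0|+|v_{\zeta\zeta}|+|v_\zeta|\big).
\end{equation}

Define $[F]^2=\iint|F|^2e^\tau\,d\tau\,d\om$. The function $v$ and its first two derivatives in $(\tau,\om)$ are $O(|\tau|)$ as $\tau\to-\infty$, and $O(e^{-\tau})$ as $\tau\to+\infty$. So $e^{\tau/2}v$ belongs to $H^2$ of the cylinder.

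Take the Fourier transform of $e^{\tau/2}v$, with dual variables $(\xi,j)\in\R\times\mathbb Z$. The operators $\pr_\zeta$ and $\pr_{\bar\zeta}$, applied to $v$, become the multipliers $\frac12(i\xi-\frac12\pm j)$. Each has modulus at least $\frac14$, and their ratio has modulus at most $3$. With $M=[v_{\zeta\bar\zeta}]$, we obtain
\[
[v]\le16M,\qquad[v_\zeta]\le4M,\qquad[v_{\zeta\zeta}]\le3M .
\]
Also $[\mathcal Hw_0]^2=2\pi\int_0^\infty(1+x^2)^{-4}dx=5\pi^2/16$. Hence \eqref{cordes} gives $10M\le\sqrt5\,\pi/4+7M$, that is, $M\le\sqrt5\,\pi/12$.

Since $\sech^2\tau\le\frac{3\sqrt3}4e^\tau$, it follows that
\[
\|v\|_2^2\le\frac1{4\pi}\cdot\frac{3\sqrt3}4\cdot256\cdot\frac{5\pi^2}{144}=\frac{5\pi}{\sqrt3}<(3.02)^2 .
\]
Thus $\|w-\overline w\|_2<4.02$. As $2\cdot0.124\cdot4.02<1$, estimates \eqref{phi2} and \eqref{rep} give $\varphi(y)>0$.\qed

\section{Proof of Lemma \ref{rigid}}\label{appB}

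The principal part of $\widetilde L$ factors into two vectorfields which are $C^{m+1}$--close to $X$ and $Y$. In Step 1 we denote these again by $X,Y$. We set
\[
R=\|\widetilde Lf\|_{C^{m-1}(\Omega)}+\|f\|_{C^{m-1}(\Omega)} .
\]

\noindent{\bf Step 1.} Write $[Y,X]=a_1Y+a_2X$ and $\widetilde L=XY+b_1Y+b_2X+b_3$. Consider a word of length $m$ which contains both $X$ and $Y$. Modulo lower order terms, it can be reordered so as to end in $XY$. Applied to $f$, it is therefore $O(R)$.

It remains to bound $Y^mf$ and $X^mf$. By symmetry it suffices to treat $F=Y^mf$. Applying $Y^{m-1}$ to $\widetilde Lf$ and commuting, we obtain
\begin{equation}\label{transport}
XF+\big((m-1)a_1+b_1\big)F=O(R).
\end{equation}

\noindent{\bf Step 2.} Consider a closed orbit of the unperturbed field $X$. The integral of $a_1$ over one period is the logarithm of its Poincar\'e multiplier. Suppose first that this integral is positive.

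The orbit has a thin closed annular neighborhood $\Omega'$ such that $X$ points strictly outwards on $\pr\Omega'$. We may choose $\Omega'$ and a time $\tau_0$ such that the integral of $a_1$ over $[-\tau_0,0]$ is greater than $1$ along every orbit which is in $\Omega'$ at time $0$. Both properties persist for the perturbed fields. For large $m$, the corresponding integral of $(m-1)a_1+b_1$ is at least $1$. Integrating \eqref{transport} gives
\[
\sup_{\Omega'}|F|\le e^{-1}\sup_{\Omega'}|F|+CR .
\]
So $F=O(R)$ on $\Omega'$. If the integral over a period is negative, we reverse time.

\medskip\noindent{\bf Step 3.} Since $X$ has no zeros, each closed orbit separates the two boundary circles. So no orbit joins them. By transversality, no orbit meets the same boundary circle twice. Every point therefore has a half orbit which stays in $\Omega$. By the Poincar\'e--Bendixson theorem, this half orbit converges to a closed orbit.

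By compactness, every point is joined within $\Omega$ to the interior of one of the sets $\Omega'$ by an orbit segment of bounded length. This also persists under perturbation. Integrating \eqref{transport} along these segments gives $F=O(R)$ on $\Omega$. Hence $\|f\|_{C^m}\les R$.

Finally, for each $\ep>0$, interpolation gives
\[
\|f\|_{C^{m-1}}\le\ep\|f\|_{C^m}+C_\ep\max_Z|f| ,
\]
where $Z$ is a sufficiently fine finite net. Choosing $\ep$ small proves the lemma.\qed

\end{document}
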